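\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\cc}{{\cal C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{Osc}}

\begin{document}

\begin{center}
{\Large\bf Subelliptic operators with}\\[2mm]
{\Large\bf H\"older continuous coefficients}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\sum_{i,j}\partial_i\,c_{ij}\,\partial_j$ on $\Ri^d$, where the matrix $C=(c_{ij})\geq0$ is real, symmetric and of H\"older class $\cc^s$. We determine how much smoothness the theory of subelliptic operators requires. If $H$ is subelliptic of order $\gamma$ and $s>2-2\gamma$, then the heat kernel is strictly positive and continuously differentiable, and the intrinsic distance satisfies the Fefferman--Phong bound $d_C(x\,;y)\leq a\,|x-y|^\gamma$. Conversely, this bound implies subellipticity of order $\gamma$ if $s\geq2/\gamma-2$. Examples show that neither threshold can be lowered. In particular, two derivatives are more than enough for one half of the Fefferman--Phong theorem, but no fixed number of derivatives is enough for the other.
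\end{abstract}

\section{Introduction}

This paper concerns the operators
\begin{equation}
H=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j
\end{equation}
on $\Ri^d$ whose coefficient matrix $C=(c_{ij})$ is real, symmetric, bounded and positive semidefinite. When $C\geq\mu I>0$, the work of De Giorgi \cite{DG}, Nash \cite{Nash} and Aronson \cite{Aro} shows that the heat kernel is H\"older continuous and strictly positive, however rough the coefficients. When $C$ is singular, the natural substitute for strong ellipticity is subellipticity of order $\gamma\in\langle0,1\rangle$, that is,
\begin{equation}
H\geq\mu\,\Delta^\gamma-\nu\,I
\label{S}
\end{equation}
with $\mu>0$, $\nu\geq0$ and $\Delta=-\sum_i\partial_i^2$. For smooth coefficients this condition is well understood. H\"ormander \cite{Hor} and Rothschild and Stein \cite{RS} derived it for sums of squares of vector fields. Fefferman and Phong \cite{FP} proved for general smooth $C$ that it is equivalent, locally, to the bound
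\begin{equation}
d_C(x\,;y)\leq a\,|x-y|^\gamma\qquad\mbox{for }|x-y|\leq1
\label{B}
\end{equation}
on the intrinsic distance. Kusuoka and Stroock \cite{KuS} then studied the kernel at large times.

Ter Elst, Robinson, Sikora and Zhu \cite{ERSZ} examined what remains without smoothness. They showed that (\ref{S}) always gives a bounded kernel and lower bounds on the volume of the intrinsic balls, and that it implies (\ref{B}) if $d=1$. But they also found that a one-dimensional coefficient $c(x)\asymp|x|^{2-2\gamma}$ with $\gamma<1/2$ gives a subelliptic operator whose kernel is discontinuous and vanishes on an open set. Moreover, $c(x)\asymp|x|$ satisfies (\ref{B}) but not (\ref{S}) with $\gamma=1/2$. Their discussion points to $C^2$ as the dividing line between this behaviour and the smooth theory.

Positive results for non-smooth coefficients have been of three kinds. Ter Elst and Robinson \cite{ER} proved that, for coefficients in $W^{2,\infty}$, condition (\ref{S}) gives $L_2$-Sobolev regularity of each order below $1+2\gamma$. This does not yield continuity in high dimensions. Sawyer and Wheeden \cite{SW} obtained H\"older continuity for rough coefficients with (\ref{B}), volume doubling and the Sobolev and Poincar\'e inequalities among the hypotheses. Finally, Bramanti, Brandolini and Pedroni \cite{BBP} and Montanari and Morbidelli \cite{MM} treated vector fields which are smooth enough for the bracket condition to be formulated. We are not aware of any earlier proof that (\ref{S}) implies continuity of the kernel, or (\ref{B}), in all dimensions, even for coefficients in $C^2$.

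We show that there are two dividing lines, and that both depend on $\gamma$. Let the coefficients belong to the H\"older class $\cc^s$.

First suppose that (\ref{S}) holds and
\[
s>2-2\gamma\;.
\]
Then the kernel is strictly positive and continuously differentiable (Theorem~\ref{tker}), and (\ref{B}) holds with the same exponent $\gamma$ (Theorem~\ref{tdist}). No doubling property and no structure of the matrix is assumed. The separating examples of \cite{ERSZ} lie exactly on the line $s=2-2\gamma$, so they cannot be made any smoother.

Secondly, if
\[
s\geq2/\gamma-2
\]
then (\ref{B}) implies (\ref{S}), and the Fefferman--Phong equivalence holds in full (Theorem~\ref{tfp}).

Thirdly, both thresholds are optimal (Section~\ref{Sex}). For each $s<2-2\gamma$, condition (\ref{S}) implies neither continuity of the kernel, if $d\geq2$, nor (\ref{B}), if $d\geq3$. For each $s<2/\gamma-2$ and $d\geq2$, condition (\ref{B}) does not imply (\ref{S}). In high dimensions it does not even imply that the kernel is bounded. We do not decide whether (\ref{S}) implies (\ref{B}) on the line $s=2-2\gamma$ itself, nor whether it implies continuity there when $\gamma\geq1/2$.

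The first threshold has a simple explanation. At frequency $N$ the roughness of $C$ produces errors of size $N^{2-s}$, and subellipticity supplies a damping of size $N^{2\gamma}$. In Section~\ref{Sker} we exploit this on $L_p$. The tools are Bony's frequency decomposition \cite{Bony}, Ole\u{\i}nik's use of positivity to control $\nabla C$ \cite{OR}, and a Bernstein inequality of the type proved in \cite{CMZ}. The exact exponent in (\ref{B}) needs a different idea, since the balls need not be doubling. In Section~\ref{Sdist} we lift the operator to the space of its Picard iterates, where it becomes triangular, and use the mountain climbing theorem to build cut-off functions. In Section~\ref{Sfp} we combine the induction on dimension of Fefferman and Phong (see also \cite{JSC}) and approximation by Taylor polynomials, as in \cite{BBP}, with a compactness argument that reaches the endpoint.

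\section{Elliptic operators}

Throughout, $\gamma\in\langle0,1\rangle$ and $m=1/\gamma$. If $s=k+\theta$ with $k$ a non-negative integer and $\theta\in\langle0,1]$, then $\cc^s$ consists of the functions with bounded derivatives up to order $k$, those of order $k$ being uniformly H\"older continuous of order $\theta$. Thus $\cc^2=W^{2,\infty}$. We write $\lesssim$ for an inequality up to a constant which depends only on the operator and on fixed exponents.

Set $\Gamma_A(u)=(\nabla u,A\nabla u)$, $\Gamma=\Gamma_C$ and $h(u)=\int\Gamma(u)$ for $u\in W^{1,2}$. As in \cite{ERSZ}, $H$ is realized as the viscosity operator $H_0$, the strong resolvent limit of the operators with coefficients $C+\varepsilon I$. We denote its semigroup by $S$ and the kernel by $K$. The form of $H_0$ is the largest closed form below $h$ (\cite{ERSZ}, Proposition~2.5). Hence (\ref{S}) is equivalent to
\begin{equation}
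\|u\|_{(\gamma)}^2:=\|(I+\Delta)^{\gamma/2}u\|_2^2\lesssim h(u)+\|u\|_2^2\qquad(u\in W^{1,2})\;.
\label{S2}
\end{equation}

The distance $d_C(x\,;y)$ is the supremum of $|\psi(x)-\psi(y)|$ over the real $\psi\in C_c^\infty$ with $\Gamma(\psi)\leq1$. A Lipschitz path is subunit for $C$ if $(\xi,\dot x)^2\leq(\xi,C(x)\xi)$ for all $\xi$, almost everywhere. For continuous $C$ the distance is the least duration of a subunit path from $x$ to $y$. This is standard for $C+\varepsilon I$, and follows for $C$ from \cite{ERSZ}, Lemma~4.3, and the Arzel\`a--Ascoli theorem. For $r\in\langle0,1]$ let $d_r$ be the distance associated with $C+r^{2m-2}I$, and let $B_r(x\,;\rho)$ be its balls. Then
\begin{equation}
d_r(x\,;y)\leq r^{1-m}|x-y|\;.
\label{dr}
\end{equation}

Fix an even $\phi\geq0$ in $C_c^\infty$, supported in the unit ball, with integral one. For a convolution kernel $k$ write $k_\ell=\ell^{-d}k(\cdot/\ell)$. Suppose $C\in\cc^s$ with $s\leq2$. If $a$ is large enough and $\ell\leq1$, then $C_\ell=\phi_\ell*C+a\ell^sI$ satisfies
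\begin{equation}
\ell^sI\leq C_\ell-C\lesssim\ell^sI\;,\qquad\|D^2C_\ell\|_\infty\lesssim\ell^{s-2}\;.
\label{sm1}
\end{equation}
Set $\sigma=C^{1/2}$ and $\sigma_\ell=C_\ell^{1/2}$. The square root of a positive semidefinite matrix function $A$ has Lipschitz constant at most a multiple of $\|D^2A\|_\infty^{1/2}$ (\cite{SV}, Section~5.2). Also $\|A^{1/2}-B^{1/2}\|\leq\|A-B\|^{1/2}$. Therefore
\begin{equation}
\|\sigma_\ell-\sigma\|_\infty\lesssim\ell^{s/2}\;,\qquad\|\nabla\sigma_\ell\|_\infty\lesssim\ell^{s/2-1}\;,
\label{sm2}
\end{equation}
and so $\sigma\in\cc^{s/2}$.

Let $\tau_yu=u(\cdot+y)$ and $[u]_p=\sup_{0<|y|\leq1}|y|^{-\gamma}\|\tau_yu-u\|_p$. Then $[u]_2\lesssim\|u\|_{(\gamma)}$. Set
\[
\kappa=(s\wedge2)+2\gamma-2\;.
\]
The next lemma is a commutator estimate in the spirit of \cite{CET}.

\begin{lemma}\label{lcom}
Suppose $C\in\cc^s$ with $s>2-2\gamma$. Let $k$ be a Schwartz function and $p\in\{2,\infty\}$. Then
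\[
\|\sigma\nabla(k_\ell*u)-k_\ell*(\sigma\nabla u)\|_p\lesssim\ell^{\kappa/2}\,[u]_p
\]
for all $\ell\in\langle0,1]$ and $u\in C_c^\infty$.
\end{lemma}

\begin{proof}
We may assume $s\leq2$. The commutator is
\[
T_\sigma u(x)=\int dy\,k_\ell(x-y)\,(\sigma(x)-\sigma(y))\nabla u(y)\;.
\]
Set $\ell_j=2^{-j}\ell$, $u_0=\phi_\ell*u$ and $u_j=(\phi_{\ell_j}-\phi_{\ell_{j-1}})*u$ for $j\geq1$. Then $u=\sum u_j$ and $\|\nabla u_j\|_p\lesssim\ell_j^{\gamma-1}[u]_p$. If $j\geq1$ one also has $\|u_j\|_p\lesssim\ell_j^\gamma[u]_p$.

Since $\sigma\in\cc^{s/2}$, one has $\|T_\sigma u_0\|_p\lesssim\ell^{s/2+\gamma-1}[u]_p$. For $j\geq1$ replace $\sigma$ by $\sigma_{\ell_j}$, and integrate by parts in the resulting term. Then (\ref{sm2}) gives
\[
\|T_\sigma u_j\|_p\lesssim\ell_j^{s/2}\|\nabla u_j\|_p+\ell_j^{s/2-1}\|u_j\|_p\lesssim\ell_j^{\kappa/2}[u]_p\;.
\]
Now sum over $j$.
\end{proof}

Finally let $I=\sum_{j\geq0}P_j$ be a Littlewood--Paley decomposition with real even symbols. The symbol of $P_0$ is supported in $|\xi|\leq2$ and, for $j\geq1$, that of $P_j$ in $2^{j-1}\leq|\xi|\leq2^{j+1}$.

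\section{Subelliptic heat kernel estimates}\label{Sker}

Our first theorem shows that none of the pathologies of the kernel found in \cite{ERSZ} occurs above the line $s=2-2\gamma$.

\begin{thm}\label{tker}
Assume $H_0$ is subelliptic of order $\gamma$ and $C\in\cc^s$ with $s>2-2\gamma$. Then the following are valid.
\begin{enumerate}
\item For each $\alpha\in\langle0,1+\kappa\rangle$ there are $a,N>0$ such that
\[
\|K_t(\cdot\,;y)\|_{\cc^\alpha}\leq a\,(t\wedge1)^{-N}
\]
for all $t>0$ and $y\in\Ri^d$.
\item $K_t(x\,;y)>0$ for all $t>0$ and $x,y\in\Ri^d$.
\item For each $\delta>0$ there are $a,a'>0$ such that
\[
K_t(x\,;x)\geq a'\,t^{-d/2}\;,\qquad K_t(x\,;y)\leq a\,t^{-d/2}e^{-d_C(x;y)^2((4+\delta)t)^{-1}}
\]
for all $t\geq1$ and $x,y\in\Ri^d$.
\end{enumerate}
\end{thm}

We may assume $s\leq2$. The proof rests on an a priori estimate of Schauder type. Fix $p\in\{2,6,10,\ldots\}$, let $p'$ be the dual exponent and set $\tn{u}_\alpha=\sup_{j\geq0}2^{j\alpha}\|P_ju\|_p$.

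\begin{prop}\label{psch}
Suppose in addition that $C\in C_b^\infty$, and let $(1-s)\vee0<\alpha<1+\kappa$. Then
\[
\tn{u}_\alpha\lesssim\tn{Hu}_{\alpha-2\gamma}+\|u\|_p
\]
for all real $u\in\bigcap_kW^{k,2}$. The constant depends on $C$ only through $\mu$, $\nu$ and the $\cc^s$-norm.
\end{prop}

\begin{proof}
Let $j$ be large and set
\[
\ell=2^{-j},\quad v=P_ju,\quad w=v^{p-1},\quad E=\int v^{p-2}\,\Gamma(v),\quad M=\tn{u}_\alpha\;.
\]
Then $\|w\|_{p'}=\|v\|_p^{p-1}$ and $\|\nabla w\|_{p'}\lesssim\ell^{-1}\|v\|_p^{p-1}$. Moreover,
\begin{equation}
(p-1)E=(P_jHu,w)+(\nabla w,[C,P_j]\nabla u)\;.
\label{en}
\end{equation}

{\bf Step 1.} We bound $E$ from below. Set $V=v^{p/2}$. Since $p/2$ is odd, $|\tau_yv-v|^p\lesssim|\tau_yV-V|^2$. Hence $\|\tau_yv-v\|_p^p\lesssim|y|^{2\gamma}\|V\|_{(\gamma)}^2$ for all $y$. But $v=k_\ell*v$ for a fixed Schwartz function $k$ with integral zero. So
\[
\|v\|_p\leq\int dy\,|k_\ell(y)|\,\|\tau_{-y}v-v\|_p\lesssim\big(\ell^\gamma\|V\|_{(\gamma)}\big)^{2/p}\;.
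\]
Now $h(V)=(p/2)^2E$. Therefore (\ref{S2}) gives, for large $j$,
\begin{equation}
\ell^{-2\gamma}\|v\|_p^p\lesssim E\;.
\label{coer}
\end{equation}

{\bf Step 2.} We estimate the commutator on distant frequencies. If $|i-j|\geq3$ then $[C,P_j]\nabla P_iu=-P_j(C\nabla P_iu)$, and the frequencies of $C$ below $2^{(i\vee j)-2}$ do not contribute. So this term has $L_p$-norm $\lesssim2^{-(i\vee j)s}2^{i(1-\alpha)}M$. Since $\alpha>1-s$, the sum of these norms is $\lesssim j\,(\ell^s+\ell^{s-1+\alpha})M$. The contribution to (\ref{en}) is therefore
\begin{equation}
\lesssim j\,(\ell^{s-1}+\ell^{s-2+\alpha})\,M\,\|v\|_p^{p-1}\;.
\label{far}
\end{equation}

{\bf Step 3.} There remains $U=\sum_{|i-j|\leq2}P_iu$, which satisfies $\|U\|_p+\ell\|\nabla U\|_p\lesssim\ell^\alpha M$. Replace $C$ by $C_\ell$ and expand $C_\ell$ to first order. By (\ref{sm1}),
\[
[C,P_j]\nabla U=\sum_{n=1}^d(\partial_nC_\ell)\nabla U_n+R\;,\qquad\|R\|_p\lesssim\ell^{s-1+\alpha}M\;.
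\]
Here $U_n$ is the convolution of $U$ with $y_n$ times the kernel of $P_j$, so $\|U_n\|_p\lesssim\ell^{1+\alpha}M$. The contribution of $R$ is bounded by (\ref{far}).

In the other terms we move both derivatives onto $w$:
\[
(\nabla w,(\partial_nC_\ell)\nabla U_n)=-(\divv((\partial_nC_\ell)\nabla w),U_n)\;.
\]
Since $D^2w$ is symmetric, $\Tr((\partial_nC_\ell)D^2w)=2\Tr((\partial_n\sigma_\ell)\,\sigma_\ell D^2w)$. Hence
\[
|\divv((\partial_nC_\ell)\nabla w)|\lesssim\ell^{s/2-1}|\sigma_\ell D^2w|+\ell^{s-2}|\nabla w|\;.
\]
The spectrum of $w$ lies in $|\xi|\leq2p/\ell$. So each derivative of $\nabla w$ has the form $\ell^{-1}k_\ell*\nabla w$ with a fixed Schwartz function $k$. Commuting $\sigma_\ell$ with the convolution, and then using (\ref{sm2}) and H\"older's inequality, one finds
\begin{align*}
\ell\,\|\sigma_\ell D^2w\|_{p'}&\lesssim\|\sigma\nabla w\|_{p'}+\ell^{s/2}\|\nabla w\|_{p'}\\
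&\lesssim E^{1/2}\|v\|_p^{p/2-1}+\ell^{s/2-1}\|v\|_p^{p-1}\;.
\end{align*}
Thus these terms are bounded by a multiple of (\ref{far}) plus $\ell^{s/2-1+\alpha}ME^{1/2}\|v\|_p^{p/2-1}$.

{\bf Step 4.} Insert the estimates in (\ref{en}) and absorb $E^{1/2}$. Then
\[
E\lesssim\ell^{s-2+2\alpha}M^2\|v\|_p^{p-2}+\Big(\|P_jHu\|_p+j\,(\ell^{s-1}+\ell^{s-2+\alpha})M\Big)\|v\|_p^{p-1}\;.
\]
Together with (\ref{coer}) this gives
\[
2^{j\alpha}\|P_ju\|_p\lesssim\tn{Hu}_{\alpha-2\gamma}+\big(\ell^{\kappa/2}+j\ell^\kappa+j\ell^{1+\kappa-\alpha}\big)M\;.
\]
The coefficient of $M$ tends to zero as $j\to\infty$. The finitely many small $j$ are controlled by $\|u\|_p$. Since $M<\infty$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tker}]
The matrices $C_\varepsilon$ of (\ref{sm1}) are smooth, strongly elliptic and bounded in $\cc^s$. They satisfy (\ref{S2}) uniformly, since $C_\varepsilon\geq C$. By (\ref{sm1}) the resolvents of the associated operators lie between the resolvents of two viscosity approximants, so they converge strongly to that of $H_0$. It therefore suffices to bound $S_t\colon L_1\to\cc^\alpha$ for these operators, uniformly in $\varepsilon$.

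Let $\alpha$ be as in Proposition~\ref{psch}. If $\alpha\leq2\gamma$ then $\tn{Hu}_{\alpha-2\gamma}\lesssim\|Hu\|_p$. Otherwise apply the proposition to $Hu$ with the exponent $(\alpha-2\gamma)\vee\gamma$, which is again admissible. After finitely many steps one has $\tn{u}_\alpha\lesssim\sum_{i\leq n}\|H^iu\|_p$.

Take $u=S_t\varphi$ with $\varphi\in C_c^\infty$. Symmetric submarkovian semigroups satisfy $\|H^iS_t\|_{p\to p}\lesssim t^{-i}$ with constants depending only on $i$ and $p$ (\cite{Dav}, Section~1.4). Moreover $\|S_t\|_{1\to p}\lesssim(t\wedge1)^{-d/(2\gamma)}$ by \cite{ERSZ}, Proposition~4.1. Hence $\tn{S_t\varphi}_\alpha\lesssim(t\wedge1)^{-N}\|\varphi\|_1$. This norm dominates the $\cc^{\alpha'}$-norm for $0<\alpha'<\alpha-d/p$, and $p$ is arbitrarily large. Statement~I follows.

By symmetry $K_t$ is uniformly continuous. So by \cite{ERSZ}, Corollary~4.4 and Remark~4.5, each $K_t$ is bounded away from zero on a strip $|x-y|<r_t$. Statement~III now follows from \cite{ERSZ}, Theorem~4.6.

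Next $K_n(x\,;y)>0$ if $|x-y|<nr_1$, so $S$ is irreducible. Hence each $S_t$ is positivity improving (\cite{RS4}, Theorem~XIII.44). Finally
\[
K_{3t}(x\,;y)=(K_t(\cdot\,;x),S_tK_t(\cdot\,;y))>0\;,
\]
which is Statement~II.
\end{proof}

\section{Subelliptic distance estimates}\label{Sdist}

We next prove that one half of the Fefferman--Phong theorem holds in the same range, with no loss in the exponent.

\begin{thm}\label{tdist}
Assume $H_0$ is subelliptic of order $\gamma$ and $C\in\cc^s$ with $s>2-2\gamma$. Then $(\ref{B})$ is valid.
\end{thm}

Again we may assume $s\leq2$. To pass from an $L_2$-estimate to a pointwise one we need a cut-off function of small energy inside each ball. A function of the distance would serve if the balls were doubling. Since they need not be, we first treat a special class of vector fields.

Call a family $X=(X_1,\ldots,X_q)$ of bounded Lipschitz vector fields on $\Ri^n$ {\bf triangular} if, for each $k$, the $k$-th coefficients depend only on $y_1,\ldots,y_{k-1}$, and if the family contains $\varepsilon\partial_1,\ldots,\varepsilon\partial_n$ for some $\varepsilon>0$. A control $\alpha\in L_1([0,1]\,;\Ri^q)$ has length $\int|\alpha|$ and drives the path $\dot y=\sum\alpha_iX_i(y)$. Let $\rho(y\,;\tilde y)$ be the least length of a control leading from $y$ to $\tilde y$. This is a Riemannian distance, and translations in $y_n$ are isometries. The projection of $X$ onto the first $k$ coordinates is again triangular.

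\begin{lemma}\label{lint}
There is an $L$, depending only on $n$, such that
\[
\rho(0\,;\theta\tau e_n)\leq L\,\rho(0\,;\tau e_n)
\]
for every triangular family on $\Ri^n$, all $\tau\in\Ri$ and all $\theta\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $G_k$ be the set of controls for which the first $k$ coordinates of the path starting at $0$ return to $0$. Let $F(\alpha)$ be the $(k+1)$-th coordinate of the endpoint. It is continuous on $L_1$. Write $\alpha*\beta$ for the concatenation, run at double speed, and $\bar\alpha$ for the reversed control. By triangularity,
\[
F(\alpha*\beta)=F(\alpha)+F(\beta)\;,\qquad F(\bar\alpha)=-F(\alpha)\qquad(\alpha,\beta\in G_k)\;.
\]
We claim that each $\alpha\in G_k$ of length $R$ can be joined to $0$ by a continuous path in $G_k$ consisting of controls of length at most $L_kR$. The lemma follows from the case $k=n-1$ and the intermediate value theorem.

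For $k=0$ use the path $t\alpha$. Suppose the claim holds for $k$, and let $\alpha\in G_{k+1}$. Choose a path $\alpha_t$ in $G_k$ from $\alpha_0=0$ to $\alpha_1=\alpha$. Then $f(t)=F(\alpha_t)$ vanishes at $t=0$ and $t=1$. By appending to $\alpha_t$ a short motion along $\varepsilon\partial_{k+1}$ we may assume that $f$ is piecewise linear, with no constant pieces. The lengths are then at most $(L_k+1)R$. Here and below we ignore reparametrizations, which can be undone continuously without changing endpoints or lengths.

Let $f$ attain its minimum at $t_0$. For $t\in[t_0,t_0+1]$ set
\[
\omega_t=\alpha_{(t-1)\vee0}*\alpha_{t\wedge1}\;.
\]
Then $F(\omega_t)$ is the periodic extension of $f$, and it is minimal at both ends of the interval. The mountain climbing theorem \cite{Whi} states that two climbers who start at the two ends of such a piecewise linear profile can meet at the summit while always remaining at equal heights. Thus there are continuous $b,c\colon[0,1]\to[t_0,t_0+1]$ with
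\[
b(0)=t_0+1\;,\quad c(0)=t_0\;,\quad b(1)=c(1)\;,\quad F(\omega_{b(t)})=F(\omega_{c(t)})\;.
\]

Now make three deformations, each inside $G_{k+1}$. First, $\alpha_t*\alpha*\bar\alpha_t$ with $t\in[0,t_0]$ joins $\alpha$ to $\omega_{b(0)}*\bar\omega_{c(0)}$. Secondly, $\omega_{b(t)}*\bar\omega_{c(t)}$ joins this to a control of the form $\omega*\bar\omega$. Thirdly, this last control is contracted to $0$ by shortening $\omega$. All lengths are at most $4(L_k+1)R$, which proves the claim.
\end{proof}

\begin{lemma}\label{lfol}
For every triangular family on $\Ri^n$ and every $R>0$ there is a non-zero Lipschitz function $\chi\geq0$, supported in $\{y:\rho(0\,;y)\leq R\}$, with $\|X\chi\|_2\leq a_nR^{-1}\|\chi\|_2$. The constant $a_n$ depends only on $n$.
\end{lemma}

\begin{proof}
One may multiply the fields by a constant, so it suffices to find one radius $R_n$ for which this holds. We use induction on $n$, starting with $\chi=1$ on $\Ri^0$. Write $y=(y',y_n)$. Let $\chi'$ be the function for the projected family, with radius $R=R_{n-1}$. Define
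\begin{gather*}
\lambda=\max\{|\tau|:\rho(0\,;\tau e_n)\leq2R+2\}\;,\\
g(y)=\inf_{\tau\in\Ri}\big(\rho(0\,;y-\tau e_n)+|\tau|/\lambda\big)\;,\qquad\theta=(R+2-g)_+\wedge1\;.
\end{gather*}
Then $g$ is $1$-Lipschitz for $\rho$, so $|X\theta|\leq1$ almost everywhere. Set $\chi(y)=\chi'(y')\,\theta(y)$.

Fix $y'\in\supp\chi'$. Lifting a shortest path gives a $y_*$ with $\rho(0\,;(y',y_*))\leq R$. Hence $\theta(y)=1$ if $|y_n-y_*|\leq\lambda$.

Conversely, if $\theta(y)>0$ there is a $\tau$ with $|\tau|\leq(R+2)\lambda$ and $\rho(0\,;y-\tau e_n)\leq R+2$. Returning along a translate of the lifted path gives $\rho(0\,;(y_n-\tau-y_*)e_n)\leq2R+2$. So $|y_n-y_*|\leq(R+3)\lambda$.

Integration over the fibres now yields
\[
\|\chi\|_2^2\geq2\lambda\|\chi'\|_2^2\;,\qquad\|X\chi\|_2^2\leq4(R+3)\lambda\,\big(\|X\chi'\|_2^2+\|\chi'\|_2^2\big)\;.
\]
Finally, on the support of $\chi$, Lemma~\ref{lint} gives
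\[
\rho(0\,;y)\leq\rho(0\,;(y_n-y_*)e_n)+R\leq(R+4)L(2R+2)+R\;.\qedhere
\]
\end{proof}

The general case is reduced to the triangular one by Picard iteration.

\begin{prop}\label{pcut}
Suppose $C\in\cc^s$ with $s>2-2\gamma$. For all sufficiently small $r$, all $t\in\langle0,1]$ and all $x_0\in\Ri^d$ there is a non-zero Lipschitz function $\chi\geq0$, supported in $B_r(x_0\,;tr)$, with $h(\chi)\lesssim(tr)^{-2}\|\chi\|_2^2$.
\end{prop}

\begin{proof}
Assume $x_0=0$. Set $\ell=r^m$ and $\varepsilon=\ell/r$, and fix $N$ with $(N-1)\kappa>2$. On $(\Ri^d)^N$, with variables $z_1,\ldots,z_N$ and with $z_0=0$, consider the fields
\[
X_i=\sum_{j=1}^N(\sigma_\ell(z_{j-1})e_i)\cdot\nabla_{z_j}\qquad(i=1,\ldots,d)
\]
together with $\varepsilon$ times each coordinate field. This family $X$ is triangular.

Consider a path from the origin of length at most $r$, and let $D_j$ be the supremum of $|z_j-z_{j-1}|$ along it. By (\ref{sm2}), $r\|\nabla\sigma_\ell\|_\infty\lesssim\ell^{\kappa/2}$. Hence $D_1\lesssim1$ and $D_{j+1}\leq a\,\ell^{\kappa/2}D_j+2\ell$. So $D_N\leq5\ell$ if $r$ is small. Since $\ell^{s/2}=\varepsilon\ell^{\kappa/2}$, it follows from (\ref{sm2}) that
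\begin{equation}
\|\sigma_\ell(z_{N-1})-\sigma(z_N)\|\leq\varepsilon
\label{pic}
\end{equation}
along the path, if $r$ is small. In particular the $d_r$-length of the path $z_N$ is at most three times the length of the control.

Let $\tilde\chi$ be given by Lemma~\ref{lfol} with $R=tr/4$. Write $z'=(z_1,\ldots,z_{N-1})$ and set
\[
\chi(x)=\Big(\int dz'\,\tilde\chi(z',x)^2\Big)^{1/2}\;.
\]
Then $\chi$ is Lipschitz, it is supported in $B_r(0\,;tr)$, and $\|\chi\|_2=\|\tilde\chi\|_2$. The terms of $X_i\tilde\chi^2$ with $j<N$ are divergences in $z'$. Therefore
\[
(\sigma e_i)\cdot\nabla\chi^2=\int dz'\,X_i\tilde\chi^2+\int dz'\,\big((\sigma(x)-\sigma_\ell(z_{N-1}))e_i\big)\cdot\nabla_x\tilde\chi^2\;.
\]
Now (\ref{pic}) and the Cauchy--Schwarz inequality give $|\sigma\nabla\chi|^2\lesssim\int dz'\,|X\tilde\chi|^2$. Integrate over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdist}]
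Let $\psi_0\in C_c^\infty$ be real with $\Gamma(\psi_0)\leq1$, and let $x_1\in\Ri^d$. Set $\psi=\arctan(\psi_0-\psi_0(x_1))$ and $M=[\psi]_\infty$. Then $|\psi|\leq2$ and $\Gamma(\psi)\leq1$. It suffices to bound $M$ independently of $\psi_0$ and $x_1$. For then (\ref{B}) follows for small $|x-y|$, and in general by the triangle inequality. So suppose that $M$ is large.

Choose $y$ with $0<|y|\leq1$ and $\|\tau_y\psi-\psi\|_\infty\geq M|y|^\gamma/2$. Set $r=|y|^\gamma/8$ and $\ell=r^m$. Then $r\leq1/M$ and $\|\psi-\phi_\ell*\psi\|_\infty\leq Mr$. Hence
\[
f=(Mr)^{-1}\phi_\ell*\psi
\]
satisfies $\|\tau_yf-f\|_\infty\geq2$. So there are a point $x_0$ and a unit vector $e$ such that $g=\ell\,e\cdot\nabla f$ satisfies $g(x_0)\geq c$, where $c=2\cdot8^{-m}$. Moreover $|g|+\ell|\nabla g|\lesssim1$. Lemma~\ref{lcom}, applied with $k=\phi$ and $k=e\cdot\nabla\phi$, gives
\[
|\sigma\nabla f|+|\sigma\nabla g|\leq\delta/r\;,\qquad\delta=a\,(M^{-1}+M^{-m\kappa/2})\leq1\;.
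\]

Thus $g$ has Lipschitz constant $\lesssim1/r$ for $d_r$. So there is a fixed $t$ such that $g\geq c/2$ on $B_r(x_0\,;tr)$. Take $\chi$ from Proposition~\ref{pcut} and set $u=\chi\,e^{if/\delta}$. Then
\[
h(u)=h(\chi)+\delta^{-2}\int\chi^2\,\Gamma(f)\lesssim r^{-2}\|\chi\|_2^2\;.
\]

Let $b=\theta\delta\ell e$ with a small fixed $\theta>0$. If $x\in\supp\chi$ then $g\geq c/4$ on the segment from $x$ to $x+b$. Hence $(f(x+b)-f(x))/\delta\in[\theta c/4,1]$. Since $\chi$ is real, this gives $|u(x+b)-u(x)|\geq\chi(x)\sin(\theta c/4)$. Therefore (\ref{S2}) implies
\[
\|\chi\|_2^2\lesssim\|\tau_bu-u\|_2^2\lesssim(\delta\ell)^{2\gamma}r^{-2}\|\chi\|_2^2=\delta^{2\gamma}\|\chi\|_2^2\;.
\]
So $\delta$ is bounded below, and hence $M$ is bounded above.
\end{proof}

\section{The Fefferman--Phong criterion}\label{Sfp}

The converse implication requires more smoothness. In this section
\[
s=2/\gamma-2=2m-2\;.
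\]
Note that $s>2-2\gamma$.

\begin{thm}\label{tfp}
If $C\in\cc^s$ then the following are equivalent.
\begin{enumerate}
\item $H_0$ is subelliptic of order $\gamma$.
\item There is an $a>0$ such that $d_C(x\,;y)\leq a\,|x-y|^\gamma$ whenever $|x-y|\leq1$.
\end{enumerate}
\end{thm}

By Theorem~\ref{tdist} only II$\Rightarrow$I remains. We argue by blow-up, and pass to subsequences without further mention. For a diffeomorphism $\Theta$ set
\[
\Theta^*A=(D\Theta)^{-1}(A\circ\Theta)(D\Theta)^{-T}\;.
\]

Let $\rho_n\downarrow0$. Call a sequence of smooth functions {\bf bounded} if each derivative is uniformly bounded on a fixed neighbourhood of the origin. Call it {\bf tame} if it has the form $\rho_n^{-p}F_n(\rho_nw)$ with $p$ a positive integer and $F_n$ bounded. By Taylor's theorem a tame sequence differs from a sequence of polynomials of degree at most $p$ by terms which tend to zero in $C^\infty_{\rm loc}(\Ri^d)$. Hence {\em a tame sequence which is bounded in $L_1$ on some ball has a subsequence converging in $C^\infty_{\rm loc}(\Ri^d)$ to a polynomial}.

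The next lemma is a sequential form of the construction in \cite{FP}.

\begin{lemma}\label{lnf}
Let $A_n$ be a bounded sequence of symmetric matrix functions with $A_n\geq\rho_n^pI$ for some $p$. Then there is a bounded sequence of diffeomorphisms $\Theta_n$, defined on a fixed neighbourhood of $0$ and fixing $0$, with the following properties.
\begin{enumerate}
\item $|\det D\Theta_n|=J_nj_n$, where the constants $J_n$ exceed a fixed power of $\rho_n$, the sequences $j_n$ and $1/j_n$ are bounded, and $j_n(0)=1$.
\item $\tilde A_n(w)=(\Theta_n^*A_n)(\rho_nw)$ converges in $C^\infty_{\rm loc}(\Ri^d)$ to a polynomial matrix $\tilde A$.
\item The columns of $\tilde A$ satisfy H\"ormander's bracket condition at every point. The $\tilde A$-subunit paths from $0$ of bounded duration stay in a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being void. Set $\delta_n^2=\|A_n(0)\|$. After a rotation we may assume $A_n(0)e_1=\delta_n^2e_1$. Positivity and the bound on the second derivatives give $\|\nabla A_n(0)\|\lesssim\delta_n$. So the pull-back $A_n'(y)=\delta_n^{-2}A_n(\delta_ny)$ is a bounded sequence. Its first diagonal entry $a_n$ is at least $1/2$ on a fixed neighbourhood of $0$.

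Set $Y_n=A_n'e_1/a_n$ and $\Psi_n(t,y')=\exp(tY_n)(0,y')$. This is a bounded sequence with $D\Psi_n(0)=I$, and the first coordinate of $\Psi_n$ is $t$. The matrix $A_n'-a_nY_nY_n^T$ annihilates $e_1$. Hence
\[
\Psi_n^*A_n'=(a_n\circ\Psi_n)\oplus B_n(t,y')\;,
\]
where $B_n$ is a bounded sequence and $B_n\geq\rho_n^{p+1}I$ for large $n$.

Apply the induction hypothesis to $\int_{-1}^1dt\,B_n(\rho_nt,y')$. It gives maps $\Theta_n'$ and matrices $\bar A_n\to\bar A$ on $\Ri^{d-1}$. Set $\Theta_n(t,y')=\delta_n\Psi_n(t,\Theta_n'(y'))$. Statement~I is immediate.

The lower block of $\tilde A_n$ is
\[
\tilde B_n(t,w')=\big((\Theta_n')^*B_n(\rho_nt,\cdot)\big)(\rho_nw')\;.
\]
It is tame by Statement~I. It is positive, and its integral over $t\in[-1,1]$ is $\bar A_n(w')$. So it converges to a polynomial $\tilde B\geq0$. Thus $\tilde A=1\oplus\tilde B$ and $\int_{-1}^1dt\,\tilde B(t,w')=\bar A(w')$.

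The Lie algebra generated by the columns of $\tilde A$ contains $\partial_t$, and hence all $t$-derivatives of the columns of $\tilde B$. By Taylor's formula in $t$, the $C^\infty$-module which it spans contains the columns of $\bar A$. The bracket condition follows by induction.

Finally, non-negative polynomials of bounded degree are controlled by their integrals. So $\tilde B(t,w')\leq a_T\bar A(w')$ for $|t|\leq T$. The assertion about paths follows by induction.
\end{proof}

\begin{lemma}\label{lblow}
Let $C\in\cc^s$, $x_n\in\Ri^d$ and $r_n\downarrow0$. Then there are diffeomorphisms $\Phi_n$, defined on balls which exhaust $\Ri^d$, with $\Phi_n(0)=x_n$ and with the following properties. Here $\tilde C_n=r_n^2\Phi_n^*C$ and $\tilde V_n=r_n^{2m}\Phi_n^*I$.
\begin{enumerate}
\item $\det D\Phi_n/\det D\Phi_n(0)\to1$ locally uniformly.
\item For each $L$ there is a compact set $Q$ with $B_{r_n}(x_n\,;Lr_n)\subseteq\Phi_n(Q)$ for all large $n$.
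\item For each compact $Q$ and each $t>0$ there is an $\varepsilon>0$ such that $d_{r_n}(\Phi_nw\,;\Phi_nw')\leq tr_n$ for all large $n$ and all $w,w'\in Q$ with $|w-w'|\leq\varepsilon$.
\item If $\Omega$ is open and $\int_\Omega(|u_n|^2+\Gamma_{\tilde C_n+\tilde V_n}(u_n))$ is bounded, then $u_n$ is relatively compact in $L_{2,\rm loc}(\Omega)$.
\item If $s\geq2$ then $\tilde C_n$ is locally bounded in $\cc^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $s<2$. Set $\Lambda_n=(C(x_n)+r_n^sI)^{1/2}$ and $\Phi_n(w)=x_n+r_n\Lambda_nw$. Since $\sigma\in\cc^{s/2}$, the matrix $C(x)+r_n^sI$ is comparable with $\Lambda_n^2$ for $|x-x_n|\leq Lr_n$, with constants depending on $L$. So $\tilde C_n+\tilde V_n$ is locally comparable with $I$, and Statements~I--IV follow.

Now let $s\geq2$ and fix an integer $q\geq s/2$. Let $T_n(z)$ be the Taylor polynomial of $C(x_n+r_nz)$ consisting of the terms of degree less than $s$. Set
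\[
A_n^0(z)=T_n(z)+a\,r_n^s(1+|z|^2)^qI\;.
\]
If $a$ is large then $A_n^0(z)\geq C(x_n+r_nz)+r_n^sI$ for all $z$. Moreover,
\[
E_n(z)=r_n^{-s}\big(C(x_n+r_nz)-A_n^0(z)\big)
\]
is locally bounded in $\cc^s$.

The non-constant coefficients of $A_n^0$ are $O(r_n)$. So Lemma~\ref{lnf} applies to $A_n(y)=A_n^0(y/\rho_n)$ with $\rho_n=r_n^{1/(2q)}$. Set $Z_n(w)=\rho_n^{-1}\Theta_n(\rho_nw)$ and $\Phi_n=x_n+r_nZ_n$. Then $Z_n$ is bounded in $C^\infty_{\rm loc}$, and Statement~I holds. With $G_n=r_n^{s/2}(DZ_n)^{-1}$ one has
\[
\tilde V_n=G_nG_n^T\;,\qquad\tilde C_n=\tilde A_n+G_n(E_n\circ Z_n)G_n^T\;,\qquad\tilde C_n+\tilde V_n\leq\tilde A_n\;.
\]
The sequence $G_n$ is tame and, by the last inequality, locally bounded. So it is bounded in $C^\infty_{\rm loc}$, which gives Statement~V. The same formulas show that $\tilde C_n+\tilde V_n$ is locally comparable with $\tilde A_n$.

Limits of $\tilde A_n$-subunit paths are $\tilde A$-subunit. So Statement~II follows from Lemma~\ref{lnf}.III.

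The columns of $\tilde A_n$ are locally subunit up to a constant factor. Given $w$, the bracket condition provides columns $Y_1,\ldots,Y_d$ of $\tilde A$, and arbitrarily small $\tau^*\in\Ri^d$, such that $\tau\mapsto e^{\tau_dY_d}\cdots e^{\tau_1Y_1}w$ has full rank at $\tau^*$ \cite{Kre}. By the inverse function theorem the corresponding map for $\tilde A_n$, with $n$ large, covers a ball of fixed radius about its value at $\tau^*$. Flowing back, one reaches a fixed neighbourhood of $w$ in time $\lesssim|\tau^*|$. Statement~III follows by compactness of $Q$.

Finally, vector fields in $C_b^\infty(\Ri^d)$ which satisfy the bracket condition of order $k$ uniformly satisfy (\ref{S}) with exponent $1/k$ (\cite{ER}, Theorem~1.2). Cut off the columns of the $\tilde A_n$ outside a large ball, place these systems in disjoint balls, and complete them with cut-off coordinate fields. One obtains a local subelliptic estimate which is uniform in $n$. Statement~IV follows from Rellich's theorem.
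\end{proof}

Statements~I--III imply, by contradiction, that
\begin{equation}
|B_r(x\,;7r)|\lesssim|B_r(x\,;r/2)|
\label{dbl}
\end{equation}
for all $x$ and all small $r$. Condition (\ref{B}) enters through the next lemma.

\begin{lemma}\label{lcomp}
Assume $C\in\cc^s$ and $(\ref{B})$. If $r,t\in\langle0,1]$ and $d_r(x\,;y)\leq t^mr$, then $d_C(x\,;y)\lesssim tr$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty$ be real with $\Gamma(\psi)\leq1$. Then $[\psi]_\infty\lesssim1$. Set $\ell=(tr)^m$ and $f=\phi_\ell*\psi$. Then $|\psi-f|\lesssim tr$ and $r^{m-1}|\nabla f|\lesssim t^{1-m}$. Also $|\sigma\nabla f|\lesssim1$ by Lemma~\ref{lcom}. Hence $|f(x)-f(y)|\lesssim t^{1-m}d_r(x\,;y)\leq tr$.
\end{proof}

Write $\osc(v\,;B)=\inf_c\int_B|v-c|^2$. The point of the following estimate is that the full gradient appears with an arbitrarily small coefficient.

\begin{prop}\label{ploc}
Assume $C\in\cc^s$ and $(\ref{B})$. For each $\eta>0$ there are $a_\eta,r_\eta>0$ such that
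\[
\osc(v\,;B_r(x\,;2r))\leq\int_{B_r(x;3r)}\Big(a_\eta r^2\,\Gamma(v)+\eta\,\big(v^2+r^{2m}|\nabla v|^2\big)\Big)
\]
for all $x\in\Ri^d$, all $r\leq r_\eta$ and all real smooth $v$.
\end{prop}

\begin{proof}
Suppose this fails for some $\eta$, with $a_\eta=n$, for $v_n$, $x_n$ and $r_n\downarrow0$. Apply Lemma~\ref{lblow}, normalize the left side to be $|\det D\Phi_n(0)|$, and set $u_n=v_n\circ\Phi_n$.

The closures of the sets $\Phi_n^{-1}B_{r_n}(x_n\,;2r_n)$ converge in the Hausdorff sense to a connected compact set. By Lemma~\ref{lblow}.III this set has a bounded connected open neighbourhood $\Omega$ which $\Phi_n$ maps into $B_{r_n}(x_n\,;3r_n)$ for large $n$. By Lemma~\ref{lblow}.IV we may assume $u_n\to u$ in $L_{2,\rm loc}(\Omega)$. The normalization shows that $u$ is not constant. On the other hand
\begin{equation}
\int_\Omega\Gamma_{\tilde C_n}(u_n)\to0\;.
\label{zero}
\end{equation}
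We shall deduce that $u$ is constant.

In both cases below $\tilde C_n$ converges locally uniformly to a matrix $\tilde C$. By Lemmas~\ref{lblow}.III and \ref{lcomp} there is a function $\omega$ with $\omega(0+)=0$ such that nearby points $w,w'\in\Omega$ are joined by $\tilde C_n$-subunit paths of duration at most $\omega(|w-w'|)+o(1)$. These paths are short in the Euclidean sense, since $\tilde C_n$ is locally bounded. Hence, for smooth $f$,
\begin{equation}
\Gamma_{\tilde C}(f)\leq\lambda^2\quad\Longrightarrow\quad|f(w)-f(w')|\leq\lambda\,\omega(|w-w'|)\;.
\label{equi}
\end{equation}
Here the hypothesis is required on a ball in $\Omega$. The conclusion holds on the concentric ball of half the radius, for $|w-w'|$ below a bound independent of $f$.

{\bf Case 1.} Let $s\geq2$. The matrices $\tilde C_n^{1/2}$ are locally uniformly Lipschitz, by Lemma~\ref{lblow}.V. So we may assume that they converge locally uniformly to a Lipschitz matrix $\tilde\sigma$. By (\ref{zero}), $\tilde\sigma\nabla F(u)=0$ in the sense of distributions for each $F\in C_b^1(\Ri)$. Taking bounded pointwise limits, the same is true with $F(u)$ replaced by the characteristic function $\chi$ of a set $\{u>c\}$.

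Friedrichs' commutator estimate now bounds $\tilde\sigma\nabla(\phi_\ell*\chi)$ locally, uniformly in $\ell$. By (\ref{equi}) the functions $\phi_\ell*\chi$ are locally equicontinuous. So $\chi$ has a continuous representative, and is constant on $\Omega$. Since $c$ is arbitrary, $u$ is constant.

{\bf Case 2.} Let $s<2$. Then $\tilde C_n=\tilde\sigma_n\tilde\sigma_n^T$ with $\tilde\sigma_n=\Lambda_n^{-1}(\sigma\circ\Phi_n)$, and
\[
\|\tilde\sigma_n(w)-\tilde\sigma_n(w')\|\lesssim|\Lambda_n(w-w')|^{s/2}\;.
\]
We may assume that $\Lambda_n\to\Lambda$ and that $\tilde\sigma_n\to\tilde\sigma$ locally uniformly. Then $\tilde\sigma$ is invariant under translations in $W=\ker\Lambda$. Moreover $\tilde\sigma_n^T\Lambda_n=\sigma\circ\Phi_n\to\Lambda$, so $\tilde\sigma^T\xi=\xi$ for all $\xi\perp W$.

In this case $u_n$ is bounded in $W^{1,2}(\Omega)$. So $u\in W^{1,2}(\Omega)$, and $\tilde\sigma^T\nabla u=0$ by (\ref{zero}). Let $u'$ be a mollification of $\arctan u$ in the directions of $W$ only. Then $\tilde\sigma^T\nabla u'=0$, and the derivatives of $u'$ along $W$ are bounded. The equation bounds the remaining derivatives, so $u'$ is locally Lipschitz. Since $\tilde\sigma$ is continuous, $\Gamma_{\tilde C}(\phi_\ell*u')\to0$ locally uniformly as $\ell\to0$. By (\ref{equi}), $u'$ is locally constant. Hence $u$ is constant.
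\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfp}]
Assume (\ref{B}). Let $u\in C_c^\infty$ be real, and set $v=P_ju$ and $r=2^{-j\gamma}$ with $j$ large. By Plancherel's theorem,
\[
\|v\|_2^2\lesssim\sum_{i=1}^d\|\tau_{2^{-j}e_i}v-v\|_2^2\;.
\]
Choose a maximal $r$-separated set $(x_k)$ for $d_r$. The balls $B_r(x_k\,;r)$ cover $\Ri^d$, and the balls $B_r(x_k\,;3r)$ have bounded overlap by (\ref{dbl}). If $|y|=2^{-j}=r^m$ then (\ref{dr}) gives
\[
\int_{B_r(x_k;r)}|\tau_yv-v|^2\leq4\osc(v\,;B_r(x_k\,;2r))\;.
\]
Apply Proposition~\ref{ploc} and sum over $k$. Since $r^m\|\nabla v\|_2\lesssim\|v\|_2$, one obtains
\[
\|v\|_2^2\lesssim a_\eta r^2h(v)+\eta\,\|v\|_2^2\;.
\]
Fix $\eta$ so small that the last term can be absorbed. Then Lemma~\ref{lcom} gives
\[
2^{j\gamma}\|P_ju\|_2\lesssim\|\sigma\nabla P_ju\|_2\lesssim\|P_j(\sigma\nabla u)\|_2+2^{-j\kappa/2}\|u\|_{(\gamma)}
\]
for all large $j$. Square and sum over $j\geq j_0$. This yields
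\[
\|u\|_{(\gamma)}^2\lesssim h(u)+2^{2j_0\gamma}\|u\|_2^2+2^{-j_0\kappa}\|u\|_{(\gamma)}^2\;,
\]
and (\ref{S2}) follows on choosing $j_0$ large.
\end{proof}

\section{Optimality properties}\label{Sex}

We now show that neither threshold can be lowered. In each example $\gamma\in\langle0,1\rangle$ and $s>0$ are given.

In the first two examples $C$ is specified for $|x|\leq1/2$, by a formula which is a sum of terms smooth away from the origin and homogeneous of degree at least $s$. It is extended as $\zeta C+(1-\zeta)I$, where $\zeta\colon\Ri^d\to[0,1]$ is smooth, equals one for $|x|\leq1/2$ and vanishes for $|x|\geq1$. Then $C\in\cc^s$.

\begin{exam}
{\em If $s<2-2\gamma$ and $d\geq2$, there is a $C\in\cc^s$ for which $H_0$ is subelliptic of order $\gamma$ but $K_t$ is discontinuous for all small $t$.}

Set $k=1-\gamma$ and $\delta=s/2<k$. Let $C(x)$ have eigenvalue $|x|^{2\delta}$ in the radial direction and $|x|^{2k}$ in the tangential directions. Then $C\gtrsim(|x|\wedge1)^{2k}I$. So $H_0$ is subelliptic of order $\gamma$, and $h$ is closable, by \cite{ERSZ}, Example~5.6 and Corollary~2.4.

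Set $\eta=2(k-\delta)$ and $f(\rho)=\sum_{n\geq0}b_n\rho^{n\eta}$, where
\[
b_0=1\;,\qquad n\eta\,(n\eta+d-2+2\delta)\,b_n=(d-1)\,b_{n-1}\;.
\]
Then $f(|x|)\,x_1/|x|$ is bounded and discontinuous at $0$, and is annihilated by $H$ for $0<|x|<1/2$. Let $u$ be its product with a smooth function which equals one near $0$ and is supported in $|x|<1/2$.

Cutting out a ball of radius $\varepsilon$ about the origin changes $u$, or any test function, by a function of energy $O(\varepsilon^{d-2+2\delta})$. Hence $u\in D(H_0)$, and $g=(I+H_0)u$ is bounded. If $K_t$ were continuous for arbitrarily small $t$, then the Gaussian upper bounds of \cite{ERSZ}, Proposition~4.1, would make $S_tg$ continuous for all $t>0$. Then $u=\int_0^\infty dt\,e^{-t}S_tg$ would be continuous, a contradiction.
\end{exam}

The next example also shows that Theorem~5.4 of \cite{ERSZ}, which derives (\ref{B}) from (\ref{S}) for measurable coefficients on the line, does not extend to all dimensions.

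\begin{exam}
{\em If $s<2-2\gamma$ and $d\geq3$, there is a $C\in\cc^s$ which satisfies $(\ref{S})$ but not $(\ref{B})$.}

Set $\delta=s/2$. Since $1-\delta>\gamma$, there is a $k\in\langle1-\gamma,1\rangle$ with
\[
k\gamma<(1-\delta)(1-\gamma)\;.
\]
Write $x=(x',x_d)$ and $\psi(x)=x_d|x|^{-k}$. Then $\partial_d\psi>0$ away from $0$. Let $\Pi$ be the orthogonal projection onto the complement of $\nabla\psi$, and set
\[
C=|x|^{2k}I+|x|^{2\delta}\,\Pi\;.
\]
Near the origin $\Gamma(\psi)$ is bounded, so $\psi$ is uniformly Lipschitz along subunit paths. Hence $d_C(0\,;te_d)\gtrsim t^{1-k}$ for small $t>0$. Since $1-k<\gamma$, (\ref{B}) fails.

To prove (\ref{S}), set $b=2\delta+k-2$ and
\[
V=|x|^b\big((\partial_d\psi)\,x',\,-x'\cdot\nabla_{x'}\psi\big)\;.
\]
Then $\Pi V=V$ and $|V|\lesssim|x|^{2\delta-1}$. A direct computation gives
\[
\divv V=|x|^{2\delta-4}\big((d-1)(1-k)\,x_d^2+(d-1+b)\,|x'|^2\big)\gtrsim|x|^{2\delta-2}\;.
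\]
Let $u$ be real, smooth and supported in $|x|<1/2$. Integrating $u^2\divv V$ by parts yields the Hardy inequality $\int|x|^{2\delta-2}u^2\lesssim h(u)$.

Now write $u=\sum u_j$ by a smooth dyadic partition, with $u_j$ supported where $|x|\asymp2^{-j}$. Then $\|u_j\|_2\lesssim2^{-j(1-\delta)}h(u)^{1/2}$ and $\|\nabla u_j\|_2\lesssim2^{jk}h(u)^{1/2}$. By interpolation,
\[
\|u_j\|_{(\gamma)}\lesssim2^{-j((1-\delta)(1-\gamma)-k\gamma)}\,h(u)^{1/2}\;,
\]
which is summable. Away from the origin $C$ is strongly elliptic, so (\ref{S2}) follows by a partition of unity.
\end{exam}

The last example rests on the fact that a shortest path can use an arbitrarily thin conducting channel, whereas the diffusion hardly notices it.

\begin{exam}
{\em Let $s_*=2/\gamma-2$. If $s<s_*$ and $d\geq2$, there is a $C\in\cc^s$ which satisfies $(\ref{B})$ but not $(\ref{S})$. If, in addition, $d>1+2s_*/(s_*-s)$, one can arrange that no $S_t$ is bounded from $L_1$ to $L_\infty$. Then $H_0$ is not subelliptic of any order.}

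Set $n=d-1$ and use coordinates $(x,y)\in\Ri^n\times\Ri$. Fix $p\in\langle1,s_*/s\rangle$, and set $\rho_k=2^{-k}$ and $w_k=\rho_k^p$. Choose $k_0$ so that $w_k\leq\rho_k/6$ for $k\geq k_0$. Let $\beta\geq0$ be smooth and supported in the unit ball, with $\beta(0)=1$. Define
\[
C=I_n\oplus c(x)\;,\qquad c(x)=\sum_{k\geq k_0}\ \sum_{z\in\rho_k\Zi^n}\rho_k^{s_*}\,\beta\big((x-z)/w_k\big)\;.
\]
The $k$-th level has $\cc^s$-norm $\lesssim\rho_k^{s_*-ps}$, so $C\in\cc^s$.

From any $x$ one reaches a point of $\rho_k\Zi^n$ in time $\lesssim\rho_k$. There $c\geq\rho_k^{2m-2}$, so one can move a distance $\rho_k^m$ in the $y$-direction in time $\rho_k$, and then return to $x$. This proves (\ref{B}).

The distance from $1/3$ to $\rho_j\Zi$ is $\rho_j/3$. So the ball of radius $\rho_k/6$ about $e_1/3$ misses all the bumps of levels $j\leq k$. The mean of $c$ over this ball is therefore $\lesssim\rho_k^{s_*+n(p-1)}$. Let $\varphi_k$ be a fixed bump function rescaled to this ball, let $0\neq\zeta\in C_c^\infty(\Ri)$, and set
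\[
u=\varphi_k(x)\,\zeta(y)\,e^{i\eta y}\;,\qquad\eta=\rho_k^{-m-n(p-1)/2}\;.
\]
Then
\[
h(u)\lesssim\rho_k^{-2}\|u\|_2^2\;,\qquad\|u\|_{(\gamma)}^2\gtrsim\rho_k^{-2-\gamma n(p-1)}\|u\|_2^2\;.
\]
So (\ref{S2}) fails as $k\to\infty$.

If $n>2s_*/(s_*-s)$, one can also choose $p>n/(n-2)$. Let $\tilde\beta\geq0$ in $C_c^\infty$ equal one on the unit ball, and set
\[
b(x)=\sum_{k\geq k_0}\ \sum_{z\in\rho_k\Zi^n}\tilde\beta\big((x-z)/w_k\big)\;.
\]
On each unit cube the gradient of the $k$-th level has squared $L_2$-norm $\lesssim\rho_k^{p(n-2)-n}$. Hence $b\in W^{1,2}_{\rm loc}$. If $k_0$ is large, $b$ vanishes on a set of positive measure. Multiplying $(1-b)_+$ by a cut-off function, one obtains a non-zero, compactly supported $\varphi\in W^{1,2}(\Ri^n)$ with $c\,\varphi=0$.

Set $u_\varepsilon=\varepsilon^{-1/2}\varphi(x)\,\zeta(y/\varepsilon)$, normalized in $L_2$. Then $h(u_\varepsilon)$ is independent of $\varepsilon$, and $\|u_\varepsilon\|_1\to0$ as $\varepsilon\to0$. By Jensen's inequality $(u_\varepsilon,S_tu_\varepsilon)\geq e^{-th(u_\varepsilon)}$. So $\|S_t\|_{1\to\infty}=\infty$ for all $t>0$. By \cite{ERSZ}, Proposition~4.1, this excludes subellipticity of every order.
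\end{exam}

\end{document}
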